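\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\su}{\mathrm{SU}(2)}
\newcommand{\an}[1]{\langle #1\rangle}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Twist flows and the Kauffman skein algebra\\ at all roots of unity}
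\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
March\'e realized the skein algebra of a closed surface at $\sqrt{-1}$ by parallel transport along twist flows, in the prequantum line bundle of the $\su$-moduli space. We extend his theorem to every root of unity by lifting the twist flows to a vector bundle of fractional level. In genus at least two, we show that no other parameter can be reached with a bundle of finite rank, we find the least possible rank, and we prove that the lifts can come from a single connection only at fourth roots of unity. The natural trace of our operators is a limit of TQFT traces.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge 2$. For $A\in\C^*$, the Kauffman skein algebra $K(\Sigma,A)$ is spanned by the banded links in $\Sigma\times[0,1]$ modulo the Kauffman relations, and multicurves form a basis of it. A \emph{curve} will be an essential simple closed curve. We write $D_\alpha$ for the Dehn twist acting on homology by $\beta\mapsto\beta-(\alpha\cdot\beta)\alpha$. As in \cite[\S2]{Ma}, links are stacked in the order for which two curves meeting once satisfy
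\begin{equation}\label{kauf}
\alpha\beta=A\,D_\alpha\beta+A^{-1}D_\alpha^{-1}\beta .
\end{equation}
The opposite order would replace $A$ by $A^{-1}$.

Let $\cM$ be the space of conjugacy classes of representations $\rho:\pi_1(\Sigma)\to\su$, and let $\cL$ be its prequantum line bundle. A curve $\gamma$ defines functions $f_\gamma$ and $F_\gamma\in[0,1]$ by
$$f_\gamma(\rho)=-\tr\rho(\gamma)=-2\cos\pi F_\gamma(\rho).$$
The map $\gamma\mapsto f_\gamma$ identifies $K(\Sigma,-1)$ with the regular functions on the $\mathrm{SL}_2(\C)$-character variety \cite{Bu,PS}. The Hamiltonian flow $\Phi^t_\gamma$ of $F_\gamma$ is Goldman's twist flow \cite{Go}. Whenever it is lifted to a bundle, it acts on sections by $(\Psi^t_\gamma s)(\rho)=\Phi^t_\gamma s(\Phi^{-t}_\gamma\rho)$.

March\'e \cite{Ma} lifted the twist flows to $\cL$ by parallel transport and proved that $\gamma\mapsto\Psi^{1/2}_\gamma+\Psi^{-1/2}_\gamma$ embeds $K(\Sigma,-i)$ in $\en L^2(\cM,\cL)$. He noticed that other rational times produce traces resembling limits of TQFT traces at other roots of unity, and left open the existence of a representation behind this.

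The algebraic structure at roots of unity has since been worked out. The center is described in \cite{BW,Le,FKL1}, and the skein algebra is Azumaya over the smooth part of its spectrum \cite{GJS,FKL3}; see also \cite{KK}. A pants decomposition gives an embedding in a localized quantum torus \cite{DS}. When $A$ has order twice an odd number, Yuan \cite{Y} has expressed the generic Brauer class through a $K_2$-class which refines the symplectic form; related work of Peng is discussed there. Limits of TQFT traces were studied further in \cite{MS}. To our knowledge, however, the description of curves by twist flows has remained confined to fourth roots of unity.

We obtain it at every root of unity by allowing the level to be fractional. The group $H=H^1(\Sigma,\Z/2)$ acts on $\cM$ by sign changes. Let $\cM^\circ$ be the open set, of full measure, of irreducible representations with trivial stabilizer in $H$. A \emph{lift} of the twist flow of $\gamma$ to a vector bundle over $\cM^\circ$ is a smooth flow of bundle automorphisms which covers it on the set $F_\gamma\ne0,\frac12,1$. For an integer $N\ge1$ we put
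$$r=r_0=N^{3g-3}\ \text{ if $N$ is odd},\qquad r=2^gN^{3g-3},\quad r_0=2^{-g}N^{3g-3}\ \text{ if $N$ is even}.$$

\begin{thmA}
Let $k=d/N$ be a rational number in lowest terms. There are a Hermitian vector bundle $\cE_k$ of rank $r$ over $\cM^\circ$, with $\det\cE_k=\cL^{kr}$, an action on $\cE_k$ of a finite central extension of the mapping class group, and lifts of all twist flows to $\cE_k$, with the following properties.
\begin{enumerate}
\item The lifts induce parallel transport on $\det\cE_k$. They are permuted by mapping classes and commute for disjoint curves. They satisfy
$$\Phi_\gamma^N=e^{-2i\pi dF_\gamma},\qquad D_\gamma^{4N}=\mathrm{const}\cdot e^{2i\pi dF_\gamma^2}\,\Phi_\gamma^{2NF_\gamma}.$$
\item Let $ad=1+mN$, where $a$ is odd, and $m$ is even if $N$ is even. Put $A=\exp(-i\pi ka^2/2)$. Then
$$\gamma\mapsto\cO_\gamma=(-1)^m\left(e^{i\pi mF_\gamma}\Psi_\gamma^{a/2}+e^{-i\pi mF_\gamma}\Psi_\gamma^{-a/2}\right)$$
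extends to an injective morphism from $K(\Sigma,A)$ to the algebra of bounded operators on $L^2(\cM,\cE_k)$.
\item If $N$ is even, $\cE_k$ is the sum of $2^{2g}$ subbundles of rank $r_0$, invariant under the flows, and (2) holds for each of them.
\end{enumerate}
Every root of unity occurs as $A$, and $N$ is then the order of $A^4$. In particular, for $k=1/N$ the operators $\Psi_\gamma^{1/2}+\Psi_\gamma^{-1/2}$ represent $K(\Sigma,e^{-i\pi/2N})$ faithfully.
\end{thmA}

For $k=1$ we have $\cE_k=\cL$, and the last sentence is March\'e's theorem. The identities in (1) are those that parallel transport would satisfy in a line bundle $\cL^k$. Together with the condition on the determinant, they determine the lifts from the action of the Dehn twists. We do not claim that the lifts, or the mapping classes, act unitarily.

One would like more: to keep the line bundle, to reach every $A$, or at least to obtain all the lifts from one connection. None of this is possible. Call a \emph{realization} of $K(\Sigma,A)$ at time $t$ a non-zero vector bundle of finite rank over $\cM^\circ$, with lifts of the twist flows, such that
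$$\gamma\mapsto\cO_\gamma=p_+(F_\gamma)\Psi^t_\gamma+p_-(F_\gamma)\Psi_\gamma^{-t}$$
extends to a faithful representation on measurable sections modulo null sets. Here $p_\pm$ are any smooth functions without zeros.

\begin{thmB}
If $K(\Sigma,A)$ has a realization at time $t$, then $2t$ is an integer and $A$ is a root of unity. The rank is at least $r_0$, where $N$ is the order of $A^4$. If the lifts are the parallel transports of one connection, unitary or not, then $A^4=1$.
\end{thmB}

By Theorem A the bound $r_0$ is attained, and the four values with $A^4=1$ are obtained by parallel transport in powers of $\cL$. The article is organized as follows.
\begin{itemize}
\item[-] Section 2 compares the closed and the one-holed torus. It explains why we vary the level rather than the time.
\item[-] Section 3 is algebraic. We decompose skein elements into weight vectors and show that certain coefficients vanish along walls.
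\item[-] Section 4 proves Theorem A. We lift the flows to a bundle of matrix algebras and use the walls to compute their monodromy at fixed points. This computation gives both the existence of $\cE_k$ and the action of a Heisenberg group on it.
\item[-] Section 5 proves Theorem B, and Section 6 identifies the trace.
\end{itemize}

\section{The torus case}

On the closed torus, twist flows are translations. The computation of \cite[\S2]{Ma}, carried out in $\cL^k$, shows that the operators $\Psi^t_\gamma+\Psi^{-t}_\gamma$ satisfy the skein relations with $A=\exp(-2i\pi kt^2)$. This is the value of $A$ in Theorem A, with $t=a/2$. Only the product $kt^2$ matters on the torus, so one may take $k=1$ and vary $t$.

A one-holed torus inside $\Sigma$ behaves differently. Let $\alpha$ and $\beta$ meet once, and let $\delta$ bound a neighborhood of their union. Suppose that $\rho(\alpha)$ is diagonal with first entry $w=e^{i\pi F_\alpha}$, and let $p$ be the first entry of $\rho(\beta)$. Then
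\begin{equation}\label{holed}
f_{D^n_\alpha\beta}=-pw^{-n}-\bar p\,w^{n},\qquad 1-|p|^2=\frac{2+f_\delta}{4-f_\alpha^2},
\end{equation}
and $\Phi^t_\alpha$ multiplies $p$ by $e^{2i\pi t}$.

\begin{prop}\label{time}
If there is a realization at time $t$, then $2t\in\Z$.
\end{prop}

\begin{proof}
Put $\beta_\pm=D_\alpha^{\pm1}\beta$. The image of $(x,y,z)=(f_\alpha,f_\beta,f_{\beta_+}):\cM\to\R^3$ is a neighborhood of $0$, and $f_{\beta_-}=-z-xy$. By \eqref{holed}, the flows of $\alpha,\beta,\beta_+,\beta_-$ descend to smooth flows near $0$ which fix $0$. Their linear parts are rotations of angle $\pm2\pi t$ about the axes $x,y,z,z$ respectively.

Suppose that $2t\notin\Z$. The four maps $\Phi^{\pm t}_\beta\Phi^{\pm t}_\alpha$ then have distinct linear parts. None of these is a rotation about the $z$-axis, since the last diagonal entry is $\cos^22\pi t\ne1$. So, for $\rho$ in some non-empty open set, the point $\Phi^t_\beta\Phi^t_\alpha\rho$ differs from the three similar points and from the four points $\Phi^{\pm t}_{\beta_\pm}\rho$. The value of a section $s$ at that point enters $(\cO_\alpha\cO_\beta s)(\rho)$ with an invertible coefficient, and does not enter $(\cO_{\beta_\pm}s)(\rho)$. This contradicts \eqref{kauf}.
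\end{proof}

\section{Weights in the skein algebra}

\subsection{The center}

Fix $k=d/N$. We use the auxiliary root of unity $B$ defined by
$$B^{4N}=1,\ B^d=e^{-i\pi/2N}\quad(N\text{ even}),\qquad B^N=-1,\ B^{2d}=-e^{-i\pi/N}\quad(N\text{ odd}).$$
Put $q=B^2$ and $K=K(\Sigma,B)$. Then $q^2$ has order $N$, and
\begin{equation}\label{qd}
q^d=(-1)^Ne^{-i\pi/N},\qquad(-q)^N=-1 .
\end{equation}
The number $\epsilon=B^{N^2}$ is $\pm1$, and it is $-1$ for odd $N$. Skein algebras are graded by $H$, the degree of a multicurve $\gamma$ being its Poincar\'e dual $\gamma^\#$. Let $T_n$ be the polynomial with $T_n(X+X^{-1})=X^n+X^{-n}$. We use the following known results.
\begin{itemize}
\item[(C1)] Sending each curve $\gamma$ to $T_N(\gamma)$ defines an embedding $\Ch:K(\Sigma,\epsilon)\to K$. For multicurves $\gamma,x$ one has $\Ch(\gamma)x=q^{N\gamma\cdot x}x\Ch(\gamma)$ \cite{BW,Le}.
\item[(C2)] Skein algebras are domains \cite{PS}, and $K$ is a finite module over its center. The center is the image of $\Ch$ for odd $N$, and the image of the degree $0$ part for even $N$ \cite{FKL1}. It is thus the ring of regular functions on the character variety, or the subring of $H$-invariant functions.
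\item[(C3)] Simple $K$-modules have dimension at most $r$. Equality holds exactly over the Azumaya locus, which is Zariski open and contains all smooth points of the spectrum of the center \cite{FKL2,FKL3}. Over this locus, $K$ is a locally trivial bundle of algebras of $r\times r$ matrices.
\item[(C4)] Let the $\gamma_e$ be disjoint non-parallel curves and let $m_e\ge1$. The normalized trace $\frac1r\tr$ fixes $\prod_eT_{m_e}(\gamma_e)$ if this element is central, and kills it otherwise \cite[Theorem 2]{FKL2}. In particular the trace takes its values in the center.
\end{itemize}

\subsection{The weight decomposition}

The next lemma is a form of the description of curve operators by difference operators given in \cite{DS}, where Dehn twists are also used to separate coefficients. We prove the version that we need.

Let $\bK$ be the skein algebra over $\C[z^{\pm1}]$ with formal parameter $z$. Let $P=(\gamma_e)_{e\in E}$ be a family of disjoint non-parallel curves, and let $C=\C[z^{\pm1}][\gamma_e]\subset\bK$. We embed $C$ in $R_0=\C[z^{\pm1},X_e^{\pm1}]$ by $\gamma_e=X_e+X_e^{-1}$. Let $R$ be obtained from $R_0$ by inverting the elements with no zero on the set $\{z=B,\ X_e^{2N}\ne1\text{ for all }e\}$. The left $\bK$-module $M=\bK\otimes_CR$ carries $R$-linear actions of the twists $D_e=D_{\gamma_e}$.

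\begin{lem}\label{weights}
There is a decomposition $M=\bigoplus_{j\in\Z^E}M_j$ such that, on $M_j$,
\begin{equation}\label{eigen}
\gamma_e=z^{2j_e}X_e+z^{-2j_e}X_e^{-1},\qquad D_e=z^{j_e^2}X_e^{j_e}.
\end{equation}
For a multicurve $x$, the component $x_j$ of $x\otimes1$ vanishes unless $|j_e|\le i(x,\gamma_e)$ and $j_e\equiv i(x,\gamma_e)\bmod2$ for all $e$. If $P$ is a pants decomposition, then $M_0=1\otimes R$.
\end{lem}

\begin{proof}
Operators attached to different curves commute, so we consider one curve $\gamma$ at a time. As $\bK$ is a domain and $R$ is flat over $C$, the $R$-module $M$ is torsion free.

Filter $\bK$ by the intersection number $n$ with $\gamma$. For $n>0$, let $\theta$ be the fractional twist: it cuts a multicurve along $\gamma$ and reglues the $n$ ends with a shift of one step, so that $\theta^n=D_\gamma$. On the $n$-th graded piece, left and right multiplication by $\gamma$ are
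\begin{equation}\label{top}
z^n\theta+z^{-n}\theta^{-1}\qquad\text{and}\qquad z^{-n}\theta+z^n\theta^{-1},
\end{equation}
because the mixed smoothings meet $\gamma$ fewer times. The second operator becomes $X+X^{-1}$ after extension of scalars. So, over the fraction field of $R$, the operator $\theta$ is diagonalizable with eigenvalues $z^nX^{\pm1}$. This gives \eqref{eigen} with $j=\pm n$ on the graded piece, and the case $n=0$ is clear. The eigenvalues of $\gamma$ for distinct $j$ are distinct, and $D_\gamma$ commutes with $\gamma$. Hence the decomposition holds over the fraction field, with the stated restrictions on $j$.

It remains to see that the projectors preserve $M$. On the span of the multicurves with $i(x,\gamma)\equiv p\bmod2$, property (C1) allows us to define the operator
$$\partial x=\frac{T_N(\gamma)x-q^{Np}\,xT_N(\gamma)}{z-B}.$$
Its eigenvalue in weight $j$ is an element of $R_0$ whose value at $z=B$ is $2NjB^{-1}q^{Np}(X^N-X^{-N})$. The differences of these eigenvalues are units of $R$. On each step of the filtration the projectors are therefore polynomials in $\partial$ with coefficients in $R$.

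For a pants decomposition, the elements of $\bK$ fixed by all the $D_e$ are those of $C$. By flatness, $M_0=C\otimes_CR$.
\end{proof}

\subsection{Walls}

Let $P$ be a pants decomposition. Let $\Lambda\subset\Z^E$ be the lattice of vectors whose sum over the boundary of each pair of pants is even. All weights lie in $\Lambda$. This lattice contains $2\Z^E$ with index $2^g$, so the group $q^\Lambda=\{(q^{j_e})_e:j\in\Lambda\}$ has $r$ elements.

Let $\gamma_1,\gamma_2,\gamma_3$ bound a pair of pants. We allow $\gamma_1=\gamma_2$, but $\gamma_3$ must differ from both. We call $\nu=\frac12(e_1+e_2\pm e_3)$ a \emph{normal vector}, and put $Y=X_1X_2X_3^{\pm1}$. For $x,y\in\bK$ and $j\in\Lambda$, define
$$b_j(y,x)=(y\,x_j)_0\in R .$$

\begin{lem}\label{wall}
If $n$ is an integer with $0\le n<-\nu\cdot j$, then $b_j(y,x)$ vanishes on the hypersurface $Y=-z^{4n+2}$.
\end{lem}

\begin{proof}
Inverting $X_3$ changes the sign of $j_3$, so we may take $\nu=\frac12(e_1+e_2-e_3)$. Consider the handlebody in which the $\gamma_e$ bound discs. Its skein module over $\C(z)$ has a basis $v_\sigma$ indexed by the admissible colorings, that is, the $\sigma\in\Lambda$ which satisfy the triangle inequalities on each pair of pants. Moreover $\gamma_ev_\sigma=-(z^{2\sigma_e+2}+z^{-2\sigma_e-2})v_\sigma$; see \cite{MV,DS}.

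The substitution $X_e=-z^{2\sigma_e+2}$ gives a $\bK$-linear map from $\bK\otimes_CR_0$ to this module, sending $1$ to $v_\sigma$. If the $\sigma_e$ are large compared with $j$, it sends an element of weight $j$ to a multiple of $v_{\sigma+j}$, or to $0$ if $\sigma+j$ is not admissible.

Choose a unit $\eta$ of $R$ which clears the denominators of $x_j$ and of the components of $yx_j$. Let $\sigma$ be large and admissible, with $\sigma_1+\sigma_2-\sigma_3=2n$. Then $\sigma+j$ is not admissible, so $\eta x_j$ and $\eta yx_j$ are sent to $0$. The coefficient of $v_\sigma$ shows that $\eta\,b_j(y,x)$ vanishes at $X_e=-z^{2\sigma_e+2}$.

For large $L$, we may take $\sigma_1,\sigma_2$ to be any even numbers close to $2L$, and the $\sigma_e$ with $e\ne1,2,3$ to be any even numbers close to $3L$, with errors up to $L/10$. The resulting points are Zariski dense in the hypersurface.
\end{proof}

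\section{A geometric interpretation}

\subsection{The moduli space and its prequantum line bundle}\label{moduli}

We first recall the facts that we need from \cite[\S4]{Ma} and \cite{JW}. The bundle $\cL$ is a continuous line bundle on $\cM$, on which mapping classes act. Parallel transport along $\Phi_\gamma^t$ is defined and continuous where $0<F_\gamma<1$, and these flows commute for disjoint curves. The Heisenberg group $\widehat H$ is generated by a central element $\tau$ and by symbols $[x]$ for $x\in H_1(\Sigma,\Z)$, with
$$\tau^4=1,\qquad[x]^2=1,\qquad[x][y]=\tau^{-x\cdot y}[x+y].$$
It acts on $\cL$ over the action of $H$, and preserves the connection. On $\cL$ one has
\begin{equation}\label{onL}
\Phi_\gamma^{1/2}=e^{-i\pi F_\gamma}[\gamma],\qquad D_\gamma=e^{i\pi F_\gamma^2/2}\,\Phi_\gamma^{F_\gamma/2}.
\end{equation}
The first formula is proved in \cite[\S4.3]{Ma}, and the second follows from the same computation. There, the flow changes a connection $\xi\,dt$ on an annulus, with $\|\xi\|=\pi F_\gamma$, into $\xi\,(dt+2TF_\gamma^{-1}\phi(s)ds)$ at time $T$, where $\int\phi=1$. It multiplies the fiber coordinate by $e^{-i\pi TF_\gamma}$. At $T=F_\gamma/2$ the new connection is the image of the old one under $D_\gamma$.

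For a pants decomposition, the image of $F=(F_e)$ is the polytope $\Delta\subset[0,1]^E$ defined by the triangle inequalities and by $F_1+F_2+F_3\le2$ on each pair of pants. The flows $\Phi^t=\prod_e\Phi_e^{t_e}$, $t\in\R^E$, define an action of $\T=\R^E/\Lambda^*$, where $\Lambda^*$ is the dual lattice. Over the open cube, the fibers of $F$ are the orbits. The preimage $U$ of the interior $\mathring\Delta$ is dense in $\cM$, and is a product $\mathring\Delta\times\T$.

Each normal vector $\nu$ defines a facet of $\Delta$, with equation $\nu\cdot F=0$ or $\nu\cdot F=1$. Over this facet the corresponding pair of pants has abelian holonomy. Near the preimage of the open facet, $\cM$ is obtained from $\Delta\times\T$ by collapsing the circle $\R\nu/\Z\nu$ over the facet. This preimage therefore has codimension $2$, and an orbit of the circle is a meridian. At its points, $\Phi^{t\nu}$ moves a connection by gauge transformations, so it acts trivially on the fiber of $\cL$.

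Over an open facet the representations are irreducible, with one exception. If $g=2$ and the three curves are non-separating, then $\Delta$ is a tetrahedron and the representations over its open facets are abelian. We call this a \emph{theta decomposition}.

\subsection{The bundle of matrix algebras}

By (C2) each $\rho\in\cM$ defines a character of the center of $K$. Let $\cK_\rho$ be the corresponding quotient of $K$, and let $x(\rho)$ be the image of $x$ in it. By (C3), all points of $\cM^\circ$ are Azumaya. In genus $2$ we also need the abelian representations. For odd $N$ the next lemma follows from \cite{KK}.

\begin{lem}\label{genus2}
If $g=2$, every abelian $\rho\in\cM$ with infinite image is Azumaya.
\end{lem}

\begin{proof}
We may assume that $N\ge2$. The homology classes on which $\rho$ has finite order span a proper rational subspace. As $\mathrm{Sp}_4(\Z)$ is Zariski dense in $\mathrm{Sp}_4$, there is a theta decomposition with all $F_e(\rho)$ irrational. The point $F(\rho)$ lies on a facet, with normal vector $\nu$.

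Let $V$ be a simple $\cK_\rho$-module. Write the joint eigenvalues of the $\gamma_e$ on $V$ as $\lambda_e+\lambda_e^{-1}$ with $\lambda_e^{2N}=e^{-2i\pi F_e}$, and let $S$ be the set of these $\lambda$.

Let $\beta$ be a curve meeting $\gamma_1$ and $\gamma_2$ once and missing $\gamma_3$, parallel to the dual graph. By the fusion rules \cite{MV} (see also \cite{CS}), the coefficients of $v_{\sigma+j}$ in $\beta v_\sigma$ for $j=(1,1,0)$, $(1,-1,0)$, $(-1,-1,0)$ are
$$1,\qquad-\frac{\{\frac{\sigma_2+\sigma_3-\sigma_1}2\}^2}{\{\sigma_2\}\{\sigma_2+1\}},\qquad\frac{\{\frac{\sigma_1+\sigma_2+\sigma_3+2}2\}^2\{\frac{\sigma_1+\sigma_2-\sigma_3}2\}^2}{\{\sigma_1\}\{\sigma_1+1\}\{\sigma_2\}\{\sigma_2+1\}},$$
where $\{n\}=z^{2n}-z^{-2n}$. The coefficient for $(-1,1,0)$ follows by symmetry. So, for $j=(\pm1,\pm1,0)$, up to a factor which is regular and non-zero at $z=B$, $X=\lambda$,
$$b_j(\beta,\beta)=\prod_\pm\big(1+z^2X_1^{j_1}X_2^{j_2}X_3^{\pm1}\big)^2 .$$

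Let $\lambda\in S$, and map $M$ to $V$ by sending $1$ to an eigenvector for $\lambda$. The weights $l$ of $\beta\beta_j$ have entries $0,\pm2$, so $q^l\ne1$ unless $l=0$. If $b_j(\beta,\beta)$ does not vanish at $(B,\lambda)$, the image of $\beta\beta_j$ is therefore non-zero. Then so is the image of $\beta_j$, and $q^j\lambda\in S$. The same holds after permuting the three curves.

As the $F_e$ are irrational, $\pm2\nu$ are the only sign vectors $\varepsilon$ with $\varepsilon\cdot F\in\Z$. So a step $j$ can fail only if $\nu\cdot j=\pm1$ and $Y(\lambda)=-q^{\mp1}$. The steps with $\nu\cdot j=0$ generate $\Lambda\cap\nu^\perp$, and each step multiplies $Y$ by $q^{2\nu\cdot j}$. Hence $S$ contains $q^j\lambda$ for all $j\in\Lambda$ such that $\nu\cdot j$ lies in a certain interval of $N$ consecutive integers. Adding $2Ne_1$ to $j$ changes $\nu\cdot j$ by $N$ and does not change $q^j$. Thus $S\supset q^\Lambda\lambda$ and $\dim V\ge r$. We conclude by (C3).
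\end{proof}

Put $\cN=\cM^\circ$ if $g\ge3$. If $g=2$, let $\cN$ be the set of Azumaya points with trivial stabilizer in $H$; recall that $\cM$ is then homeomorphic to $\C P^3$ \cite{NR}. In this case the abelian points outside $\cN$ form a countable semi-algebraic set, hence a finite one. In any genus, the irreducible representations with non-trivial stabilizer are induced from double covers. They form a set of dimension $2g-2$, so of codimension at least $4$. Thus $\cN$ is a connected topological manifold, and $\cK$ is a bundle of matrix algebras over it.

Mapping classes act on $\cK$ by $\phi(x(\rho))=(\phi x)(\phi\rho)$. The group $H$ acts on $\cK$ by
\begin{equation}\label{Hact}
h(x(\rho))=(-1)^{Nh(x)}\,x(h\rho)\qquad\text{for a multicurve }x.
\end{equation}

For each $h\in H$ there is a section $J_h$ of $\cK$ with $J_h^2=1$, such that $\Ch(\gamma)=f_\gamma J_h$ for all multicurves $\gamma$ of degree $h$. For odd $N$ we take $J_h=1$. For even $N$, two multicurves of degree $h$ cross an even number of times, so their product is the same at $\epsilon$ and at $-1$. Hence $\Ch(\gamma)\Ch(\delta)=f_\gamma f_\delta$. As $H$ acts freely on $\cN$, near any point some $f_\delta$ of degree $h$ does not vanish, and we put $J_h=\Ch(\delta)/f_\delta$.

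Let $\gamma$ be a curve and write $J_\gamma=J_{\gamma^\#}$. Where $0<F_\gamma<1$, the polynomials $T_N\pm f_\gamma$ have simple roots. So there is a unique section $X_\gamma$, polynomial in $\gamma$ and $J_\gamma$ at each point, such that
\begin{equation}\label{X}
\gamma=X_\gamma+X_\gamma^{-1},\qquad X_\gamma^N=-e^{-i\pi F_\gamma}J_\gamma .
\end{equation}
It is continuous, and smooth over $\cM^\circ$. These sections commute for disjoint curves.

\begin{lem}\label{spectrum}
Let $P$ be a pants decomposition and let $\rho\in\cN$ satisfy $0<F_e<1$ for all $e$. The joint spectrum of the $X_e(\rho)$ is simple, and equal to
$$S=\big\{(-q^{\mu_e+1}e^{-i\pi F_e/N})_e:\mu\in\Lambda\big\}.$$
\end{lem}

\begin{proof}
We have $J_{\gamma_1}J_{\gamma_2}J_{\gamma_3}=1$ for each pair of pants. With \eqref{qd} and \eqref{X}, this shows that the spectrum is contained in $S$, a set of $r$ elements. The average over $S$ of $\prod_eT_{m_e}(X_e+X_e^{-1})$ is zero unless the character $\mu\mapsto q^{\sum m_e\mu_e}$ of $\Lambda$ is trivial. That character is trivial exactly when $\prod_eT_{m_e}(\gamma_e)$ is central, and the function is then constant on $S$. By (C4), the normalized trace of any polynomial in the $\gamma_e$ is its average over $S$. If no $F_e$ equals $\frac12$, these polynomials separate the points of $S$, so all multiplicities are $1$. The general case follows by continuity.
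\end{proof}

\subsection{Twist flows and their monodromy}

Let $P$ be a family of disjoint non-parallel curves. We work on the part of $\cN$ where $0<F_e<1$. Substituting $z=B$ and the sections $X_e$ maps $M$ to continuous sections of $\cK$. So each $x\in K$ is a finite sum of sections $x_j$, and \eqref{eigen} gives
\begin{equation}\label{comm}
X_ex_j=q^{j_e}x_jX_e,\qquad(D_ex)_j=B^{j_e^2}x_jX_e^{j_e}.
\end{equation}
For the first identity, note that an eigenvalue of $\gamma_e$ determines that of $X_e$ when $F_e\ne\frac12$, and use continuity.

Infinitesimal lifts of Hamiltonian flows to Azumaya algebras are familiar from the theory of Poisson orders, as used in \cite{GJS,FKL3}. Here we obtain explicit lifts by interpolating Dehn twists.

\begin{prop}\label{flow}
Whenever $\rho$ and $\Phi^t\rho$ lie in $\cN$, there is an algebra isomorphism $\Phi^t:\cK_\rho\to\cK_{\Phi^t\rho}$ such that
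\begin{equation}\label{lift}
\Phi^t(x_j(\rho))=e^{-2i\pi\,t\cdot j/N}x_j(\Phi^t\rho).
\end{equation}
The flow of a curve $\gamma$ does not depend on the family containing it, and
\begin{equation}\label{half}
\Phi_\gamma^{1/2}=\gamma^\#\circ\Ad X_\gamma^d,\qquad h\,\Phi_\gamma^t\,h^{-1}=\Phi_\gamma^{(-1)^{h(\gamma)}t}\quad(h\in H).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{onL}, $D_e^{4N}$ acts on $\cM$ as $\Phi_e^{2NF_e}$. By \eqref{X} and \eqref{comm}, it sends $x_j(\rho)$ to $e^{-4i\pi j_eF_e}x_j(D_e^{4N}\rho)$. So, when $t_e\in2NF_e\Z+N\Z$ for all $e$, formula \eqref{lift} describes the action of a product of Dehn twists. Such pairs $(\rho,t)$ are dense.

By continuity, $x\mapsto\sum_je^{-2i\pi t\cdot j/N}x_j(\Phi^t\rho)$ is an algebra morphism $K\to\cK_{\Phi^t\rho}$ for all $(\rho,t)$, and it sends each central function $\varphi$ to $\varphi(\rho)$. It thus induces the required isomorphism. Formula \eqref{lift} and the independence of the family follow by the same density argument. So does the second identity in \eqref{half}: the element $h$ commutes with $D_\gamma^{4N}$, and changes $F_\gamma$ into $1-F_\gamma$ when $h(\gamma)=1$.

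Finally, $\gamma^\#$ sends $x_j(\rho)$ to $(-1)^{Nj}x_j(\gamma^\#\rho)$, and $\Ad X_\gamma^d$ multiplies $x_j$ by $q^{dj}$. The product of these factors is $e^{-i\pi j/N}$ by \eqref{qd}.
\end{proof}

A \emph{splitting} over a subset of $\cN$ is a vector bundle $\cE$ with isomorphisms $\en\cE\simeq\cK$ and $\det\cE\simeq\cL^{kr}$; note that $kr$ is an integer. It is a lift of the structure group along the central covering $\mathrm{GL}_r\to\mathrm{PGL}_r\times\C^*$, whose kernel is $\Z/r$. The obstruction to a splitting therefore lies in $H^2(\,\cdot\,,\Z/r)$, and two splittings differ by a class in $H^1(\,\cdot\,,\Z/r)$. By path lifting, the flows on $\cK$ and $\cL$ lift uniquely to any splitting, along the orbits contained in its domain. We put
$$c=(-1)^{dN}.$$
The next proposition is the main computation of the article.

\begin{prop}\label{fixed}
Let $P$ be a pants decomposition, and let $\rho$ lie over the open facet of a normal vector $\nu$, with all $F_e(\rho)$ irrational. In any splitting near $\rho$, the action of $\Phi^{t\nu}$ on $\cE_\rho$ is $\exp(-2i\pi t\,\Theta/N)$, where
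$$\Theta=n-\tfrac{N-1}2\quad\text{on the eigenspace }Y=-q^{2n+1},\qquad0\le n<N.$$
In particular $\Phi^\nu=c\,Y^d$ on $\cE_\rho$.
\end{prop}

\begin{proof}
We first check that the orbit $\T\rho$ lies in $\cN$. For a theta decomposition this is Lemma \ref{genus2}. Otherwise, an element of $H$ which fixes a point of the orbit is trivial on the $\gamma_e$, since $F_e\ne\frac12$. The conjugating element then centralizes the holonomy of an irreducible pair of pants, so it is central and the element of $H$ is trivial.

The map $t\mapsto\Phi^{t\nu}$ is a one-parameter subgroup of $\mathrm{GL}(\cE_\rho)$, which defines $\Theta$. It acts trivially on $\cL_\rho$, so $\tr\Theta=0$. By \eqref{lift}, $[\Theta,x_j]=(\nu\cdot j)x_j$, and $\Theta$ commutes with the $X_e$. Hence $\Theta$ is diagonal in the eigenbasis given by Lemma \ref{spectrum}. For a vector $v$ of this basis, let $\Theta(v)$ be the eigenvalue of $\Theta$, and write the eigenvalue of $Y$ as $-q^{2n(v)+1}$ with $0\le n(v)<N$. By the same lemma, each value of $n(v)$ occurs $r/N$ times. We claim that
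\begin{equation}\label{claim}
\Theta(v)-\Theta(v')\in n(v)-n(v')+N\Z,\qquad\Theta(v)-\Theta(v')\le n(v).
\end{equation}

Say that $x\in K$ has weight $j$ if $x=x_j$ along $\T\rho$. As the $F_e$ are irrational, each component $x_j$ agrees along $\T\rho$ with a linear combination of images of $x$ under powers of the $D_e^{4N}$. So the elements having a weight span $\cK_\rho=\en\cE_\rho$. By \eqref{comm} there is an $x$, of some weight $j$, with $xv=v'$. Then $\Theta(v')-\Theta(v)=\nu\cdot j\equiv n(v')-n(v)\bmod N$. This is the first part of \eqref{claim}.

Choose likewise $y$, of some weight $l$, with $yv'=v$. Let $\Pi$ be a polynomial in the $\gamma_e$ which projects $\cE_\rho$ onto $\C v$. The central function $\varphi=\tr(\Pi yx)$ has weight $j+l$, and $\varphi(\rho)=1$. Trace functions are real on $\cM$, so $\bar\varphi$ is also in the center, and it has weight $-j-l$. Thus $y'=\bar\varphi y$ has weight $-j$, and $y'xv=v$. This says that $b_j(y',x)$ equals $1$ at $z=B$ and at the eigenvalues of the $X_e$ on $v$. Lemma \ref{wall} now forces $-\nu\cdot j\le n(v)$, which proves \eqref{claim}.

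The congruence in \eqref{claim} shows that $\Theta(v)-n(v)$ and $\Theta(v')-n(v')$ differ by a multiple of $N$. The inequality, applied in both directions, shows that they differ by less than $N$. So $\Theta-n$ is constant, and the constant is $-\frac{N-1}2$ because $\tr\Theta=0$.

The eigenvalues of $\Phi^\nu$ are therefore $-e^{-i\pi(2n+1)/N}$. By \eqref{qd}, those of $Y^d$ are $(-1)^{d+N}e^{-i\pi(2n+1)/N}$. Their ratio is $c$, as $d$ and $N$ are not both even.
\end{proof}

\subsection{The bundle of level $k$}

\begin{prop}\label{exist}
There is a splitting over $\cN$, and it is unique up to isomorphism.
\end{prop}

\begin{proof}
Fix a pants decomposition by non-separating curves. The normal vectors then generate $\Lambda^*$ and account for all facets of $\Delta$. Let $W$ be the union of $U$ and of the preimages of the open facets. Removing a closed set of codimension at least $4$ from a manifold changes neither $H_1$ nor $H_2$. So $U\cap\cN$ and $W\cap\cN$ have the same $H_1$ and $H_2$ as $U$ and $W$. In particular $H_1(W\cap\cN)=\Lambda^*/\an{\nu}=0$.

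\emph{Over $U$.} For $\ell\in\Lambda^*$ put $Q(\ell)=\prod_e(cX_e^d)^{2\ell_e}$, so that $Q(\nu)=cY^d$. By \eqref{half} and \eqref{onL}, $\Phi^\nu$ acts as $\Ad Q(\nu)$ on $\cK$ and as $e^{-2i\pi\nu\cdot F}$ on $\cL$. By Lemma \ref{spectrum}, the eigenvalues of $Y$ are the $N$-th roots of $-e^{-2i\pi\nu\cdot F}$, each with multiplicity $r/N$. Hence
$$\det Q(\nu)=c^r(-1)^{dr}e^{-2i\pi kr\,\nu\cdot F}=e^{-2i\pi kr\,\nu\cdot F}.$$
Along an orbit $\T\rho\subset U\cap\cN$, the monodromy of $(\cK,\cL^{kr})$ is thus $(\Ad Q,\det Q)$. The flat bundle with monodromy $Q$ is a splitting over this orbit. It extends to $U\cap\cN$, because the inclusion of the orbit is an isomorphism on $H_1$ and $H_2$.

The function $\Phi^\nu Q(\nu)^{-1}$ is defined at the points of $U$ whose $\nu$-orbit lies in $\cN$, and its values are $r$-th roots of unity. Its domain is connected, as the complement has codimension at least $3$. So $\Phi^\nu=Q(\nu)$ on all of this domain.

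\emph{Across the facets.} Near a point as in Proposition \ref{fixed}, choose a local splitting. By that proposition and continuity, it also satisfies $\Phi^\nu=Q(\nu)$. The class by which it differs from our splitting therefore vanishes on the $\nu$-orbits, which are the meridians. Such points are dense in $W\setminus U$, so our splitting extends to $W\cap\cN$.

\emph{Over $\cN$.} It now suffices to show that $H_i(W\cap\cN)\to H_i(\cN)$ is onto for $i\le2$. Indeed, this gives $H_1(\cN)=0$, hence uniqueness, and shows that the obstruction in $H^2(\cN,\Z/r)=\mathrm{Hom}(H_2(\cN),\Z/r)$ vanishes.

Let $g\ge3$. The representations with $\rho(\gamma_e)=\pm1$ correspond to those of $\Z*\pi_1(\Sigma_{g-1})$, and form a set of dimension $6g-9$. Over the faces of codimension at least $2$ in the open cube, the fibers have dimension less than $3g-3$. So $\cN\setminus W$ has codimension at least $3$, which is enough.

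Let $g=2$. Then $\cM\setminus W$ lies over the edges and vertices of the tetrahedron. The fibers over the vertices have dimension $3$. Over an open edge we have representations of $\Z^2*\Z$ whose first generator is not central. Diagonalizing this generator shows that the preimage of the edge is $(0,1)\times S^1\times D^2$, where the closed disc is $\su$ modulo conjugation by diagonal matrices. This space has $H^4_c=0$. Therefore $H^i(\cM\setminus W)=0$ for $i\ge4$. By duality in $\cM\simeq\C P^3$, we get $H_i(\cM,W)=0$ for $i\le2$. As $\cM\setminus\cN$ has codimension at least $4$, the proof is complete.
\end{proof}

We denote this splitting by $\cE_k$. It is smooth over $\cM^\circ$, and so are the lifted flows. By uniqueness, every automorphism of the pair $(\cK,\cL)$ lifts to $\cE_k$, and the lift is unique up to an $r$-th root of unity. This applies to mapping classes, and to $\widehat H$, which acts on $\cK$ through $H$. By uniqueness of path lifting, mapping classes permute the flows on $\cE_k$, the flows of disjoint curves commute, and the second identity in \eqref{half} holds on $\cE_k$.

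\subsection{The Heisenberg group at level $k$}

Let $\Gamma$ be the group of constant multiples of the lifts of elements of $\widehat H$. It is a central extension of $H$ by $\C^*$. Let $\cN_\gamma$ be the set of points with $0<F_\gamma<1$ whose $\gamma$-orbit lies in $\cN$. It is open and dense in $\cN$. It is also connected, since it contains the set $U$ of a pants decomposition including $\gamma$, up to codimension $3$. On $\cN_\gamma$ we define $\an\gamma$ by
\begin{equation}\label{def}
\Phi_\gamma^{1/2}=c\,X_\gamma^d\,\an\gamma .
\end{equation}
By \eqref{half}, $\an\gamma$ induces $\gamma^\#$ on $\cK$, and it commutes with $X_\gamma$. The section $Z_\gamma=e^{i\pi F_\gamma/N}X_\gamma$ has finite order, hence constant determinant. So, by \eqref{onL}, $\an\gamma$ induces a constant multiple of $[\gamma]$ on $\cL^{kr}$. It therefore extends to an element of $\Gamma$. By construction, $\phi\an\gamma\phi^{-1}=\an{\phi\gamma}$ for every mapping class $\phi$.

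\begin{prop}\label{heis}
Put $u=c\,e^{i\pi k/2}B^{d^2}$, so that $u^2=c$. There is an action of $\widehat H$ on $\cE_k$ in which $\tau$ acts by $u$, and $[\gamma]$ acts by $\an\gamma$ for every curve $\gamma$.
\end{prop}

\begin{proof}
The elements $\an\gamma$ commute for disjoint curves. For a pair of pants, $\an{\gamma_1}\an{\gamma_2}\an{\gamma_3}^{\pm1}$ is a constant. Proposition \ref{fixed} shows that this constant is $1$ for both signs. Every curve occurs as $\gamma_3$, so
\begin{equation}\label{pants}
\an\gamma^2=1,\qquad\an{\gamma_1}\an{\gamma_2}\an{\gamma_3}=1 .
\end{equation}

Next we compute the action of a Dehn twist $D=D_\alpha$, omitting the index $\alpha$. The eigenvalues of $Z$ have the form $-q^n$. On these numbers the function $G(-q^n)=(-B)^{n^2}$ is well defined, and $G(q^jZ)=B^{j^2}Z^jG(Z)$. We have
\begin{equation}\label{dehn}
D=\mathrm{const}\cdot e^{i\pi kF^2/2}\,\Phi^{F/2}\,G(Z).
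\end{equation}
Indeed, the two sides agree on $\cK$ by \eqref{comm} and \eqref{lift}. They agree on the determinant up to a constant by \eqref{onL}.

Let $\hat h\in\Gamma$ lie over $h$. If $h(\alpha)=0$, then $\hat h$ commutes with each factor of \eqref{dehn}. If $h(\alpha)=1$, conjugation by $\hat h$ acts by
$$F\mapsto1-F,\qquad\Phi^t\mapsto\Phi^{-t},\qquad X\mapsto(-1)^NX^{-1},\qquad Z\mapsto q^{-d}Z^{-1}.$$
As $G(q^{-d}Z^{-1})=G(q^dZ)$, we find
$$\hat h^{-1}D\hat h=D\cdot e^{i\pi k/2}e^{-i\pi kF}\,\Phi^{-1/2}B^{d^2}Z^d=D\cdot u\an\alpha .$$
Taking $\hat h=\an\beta$, we obtain for all curves $\alpha,\beta$
\begin{equation}\label{twist}
\an{D_\alpha\beta}=u^{p^2}\an\beta\an\alpha^p,\qquad p=\alpha\cdot\beta .
\end{equation}
Relations \eqref{pants} and \eqref{twist} also hold in $\widehat H$, with $[\gamma]$ and $\tau$ in place of $\an\gamma$ and $u$.

Let $a_i,b_i$ be a standard symplectic system of curves. The group $\widehat H$ is presented by the central element $\tau$ of order $4$ and the involutions $[a_i],[b_i]$. These commute, except that $[a_i]$ and $[b_i]$ have commutator $\tau^2$. Squaring \eqref{twist} shows that $u,\an{a_i},\an{b_i}$ satisfy these relations, so they define a morphism $\widehat H\to\Gamma$.

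Call a curve good if this morphism sends $[\gamma]$ to $\an\gamma$. By \eqref{pants}, the curves which complete the $a_i,b_i$ to a Lickorish system are good. By \eqref{twist}, the set of good curves is invariant under twists along good curves and their inverses. So all non-separating curves are good. For a separating curve, multiplying the relations \eqref{pants} over one side gives $\an\gamma=1$, and it is good as well.
\end{proof}

\subsection{Identifications}

\begin{proof}[Proof of Theorem A]
The two identities in (1) follow by raising \eqref{def} to the power $2N$ and \eqref{dehn} to the power $4N$. The rest of (1) has already been proved.

We turn to (2). Our hypothesis on $m$ gives $J_\gamma^m=1$. So, by \eqref{def} and \eqref{X},
$$\Psi_\gamma^{\pm a/2}=c\,X_\gamma^{\pm(1+mN)}\an\gamma=c\,(-1)^me^{\mp i\pi mF_\gamma}X_\gamma^{\pm1}\an\gamma ,$$
and therefore $\cO_\gamma=c\,\gamma\,\an\gamma$. For a multicurve with $n(\gamma)$ components, we put
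\begin{equation}\label{O}
\cO_\gamma=c^{n(\gamma)}\,\gamma\,\an\gamma ,
\end{equation}
where $\an\gamma$ is the action of $[\gamma]$.

Let $\gamma,\delta$ be transverse multicurves. In $K(\Sigma,A)$ we have $\gamma\delta=\sum_\xi A^{-w(\xi)}\xi$. Here $\xi$ runs over the smoothings, and $w(\xi)$ is the signed count of resolutions in which the oriented resolution of a positive intersection counts $+1$. The proof of \cite[Theorem 3.2]{Ma} establishes, for each smoothing, the following identity in $\widehat H$, where trivial circles are counted in $n(\xi)$:
$$\tau^{2n(\gamma)+2n(\delta)}[\gamma][\delta]=\tau^{w(\xi)+2n(\xi)}[\xi].$$
By \eqref{Hact}, $\an\gamma\,\delta=(-1)^{N\gamma\cdot\delta}\delta\,\an\gamma$. Moreover $w(\xi)\equiv\gamma\cdot\delta\bmod2$. Proposition \ref{heis} therefore gives
$$\cO_\gamma\cO_\delta=\sum_\xi(A')^{-w(\xi)}\,c^{n(\xi)}\xi\,\an\xi,\qquad A'=(-1)^NB/u .$$
A trivial circle contributes $-c(B^2+B^{-2})=-A'^2-A'^{-2}$. Hence $\cO$ is a representation of $K(\Sigma,A')$.

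Let us check that $A'=A$. If $N$ is even, then $u=1$. As $a^2d^2\equiv1\bmod4N$, we have $A^d=e^{-i\pi/2N}$, so $A=B=A'$. If $N$ is odd, then $A^4=B^4=A'^4$. Also $u^N=i^d$, so $A'^N=(-i)^d=A^N$. Again $A'=A$.

To prove boundedness, choose an $\widehat H$-invariant metric $|\cdot|_0$ on $\cE_k$. Choose multicurves $x_1=\emptyset,x_2,\dots,x_s$ which generate $K$ over its center, and use the metric $|v|^2=\sum_i|x_iv|_0^2$. It is still $\widehat H$-invariant. For $x\in K$, each $x_ix$ is a combination of the $x_l$ with central coefficients, and these are bounded because $\cM$ is compact. So all the operators \eqref{O} are bounded.

As $H$ acts freely on $\cM^\circ$, the kernel of $\cO$ is graded. A non-zero homogeneous element acts as the product of an element of $\widehat H$ and a non-zero element $x\in K$. By (C2), $x$ divides a non-zero central element. Since $\cM$ is Zariski dense in the character variety, $x(\rho)$ is invertible for almost every $\rho$. So $\cO$ is faithful on the sections of every non-zero invariant subbundle. This proves (2).

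Let $N$ be even. The involutions $J_h$ commute and satisfy $J_hJ_{h'}=\pm J_{h+h'}$. By (C4) they have trace zero for $h\ne0$. They thus split $\cE_k$ into $2^{2g}$ subbundles of rank $r_0$. They are invariant under all $D_\gamma^{4N}$, hence under all the flows, by the density argument of Proposition \ref{flow}. This proves (3).

Finally, note that $\exp(-i\pi ka^2/2)=(-i)^{am}e^{-i\pi a/2N}$. Let $A$ be a root of unity, with $A^4$ of order $N$. If $N$ is even, write $A=e^{-i\pi a/2N}$ and choose $d$ with $ad\equiv1\bmod4N$. If $N$ is odd, write $A^4=e^{-2i\pi a/N}$ with $a$ odd. Replacing $(d,m)$ by $(d+N,m+a)$ multiplies the above expression by $-i$, so one choice gives $A$.
\end{proof}

\begin{rem}\label{frob}
Let $N$ be odd, and fix a pants decomposition. Let $\mathrm{Fr}$ be the self-map of $U=\mathring\Delta\times\T$ which multiplies angles by $N$. Equip $\mathrm{Fr}_*\cL^d$ with the flows of $\cL^d$, run at speed $1/N$. Along each orbit, its monodromy is the sum of the characters $\ell\mapsto e^{-2i\pi k\ell\cdot F}\chi(\ell)$, where $\chi$ runs over the characters of $\Lambda^*/N\Lambda^*$. By Lemma \ref{spectrum}, this is also the monodromy $Q$ of $\cE_k$. So the two bundles, with their flows, are isomorphic away from the hyperplanes $F_e=\frac12$.

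For $k=1/N$ we obtain a faithful representation of $K(\Sigma,e^{-i\pi/2N})$ on the measurable sections of $\cL$ itself, in which the pants curves act by $\Psi_\gamma^{1/2N}+\Psi_\gamma^{-1/2N}$. By Proposition \ref{time}, this formula cannot hold for all curves when $N>1$.
\end{rem}

\section{Obstructions}

We prove Theorem B. Let $\cE$ be a realization of $K(\Sigma,A)$. By Proposition \ref{time}, $2t\in\Z$, so $\Phi^{\pm t}_\gamma$ acts on $\cM$ as an element of $H$. Each $\cO_x$ is then given by an endomorphism $\pi(x)$ of the bundle $\cF=\bigoplus_{h\in H}h^*\cE$. This endomorphism is smooth where finitely many $F_\gamma$ avoid $0,\frac12,1$.

\subsection{The parameter and the rank}

Let $n$ be the rank of $\cF$, and let $\alpha,\beta$ meet once. By the Cayley--Hamilton theorem, $\pi$ kills the sum
$$\sum_\sigma\mathrm{sgn}(\sigma)\,\alpha^{\sigma(0)}\beta\,\alpha^{\sigma(1)}\beta\cdots\beta\,\alpha^{\sigma(n)}$$
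over the permutations of $\{0,\dots,n\}$. We work modulo the multicurves meeting $\alpha$ fewer than $n$ times. As in \eqref{top}, inserting $\alpha$ after $i$ factors $\beta$ acts by $L_i=A^{n-2i}\theta+A^{2i-n}\theta^{-1}$. The sum is therefore $\prod_{i<j}(L_j-L_i)\,\beta^n$. The multicurves $\theta^l\beta^n$ are distinct, so this vanishes only if $A$ is a root of unity.

The degree $0$ part of $K(\Sigma,A)$ acts faithfully by endomorphisms of $\cE$. It thus satisfies the polynomial identities of matrices of size $\operatorname{rank}\cE$. On the other hand, by \eqref{O} it is isomorphic to the degree $0$ part of $K$, for a suitable $k$. For odd $N$, the latter maps onto $\cK_\rho$, since every degree contains a central element which is non-zero at $\rho\in\cM^\circ$. For even $N$, by (C1) it maps onto the commutant of the $J_h$. In both cases it has the algebra of $r_0\times r_0$ matrices as a quotient. The Amitsur--Levitzki theorem gives $\operatorname{rank}\cE\ge r_0$.

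\subsection{Connections}

Suppose now that the lifts come from a connection and that $N\ge2$. We fix a generic $\rho\in\cM^\circ$, that is, a point outside a countable union of proper analytic subsets. In particular all $F_\gamma(\rho)$ are irrational.

Let $V\subset\cF_\rho$ be a generalized eigenspace of the center; it is a direct summand as a module. For a complex covector $\xi$ at $\rho$, let $\{\xi,x\}\in\en V$ be the diagonal block of the covariant derivative of $\pi(x)$ along the symplectic dual of $\xi$. It is linear in $\xi$ and is a derivation in $x$. As $\cO_\gamma$ commutes with all $\Psi^s_\gamma$, we have
\begin{equation}\label{par}
\{df_\gamma,\gamma\}=0\quad\text{for every curve }\gamma .
\end{equation}

\begin{lem}\label{once}
If $\alpha$ and $\beta$ meet once, then $\{df_\alpha,\beta\}=0$.
\end{lem}

\begin{proof}
The elements $T_{2N}(\gamma)$ are central. By the description of the center at an arbitrary root of unity \cite{FKL1}, there is an $\mathrm{SL}_2(\C)$-character $\chi$ such that $T_{2N}(\gamma)$ has the eigenvalue $T_2(f_\gamma(\chi))$ on $V$, for every curve $\gamma$. Call $\gamma$ \emph{resonant} if
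$$T_4(f_\gamma(\chi))=T_{4N}(f_\gamma(\rho)).$$

Suppose first that $\alpha$ is not resonant. The curves $\beta_n=D_\alpha^n\beta$ satisfy $\alpha\beta_n=A\beta_{n+1}+A^{-1}\beta_{n-1}$. So $n\mapsto\{\xi,\beta_n\}$ is a sum of polynomials in $n$ multiplied by exponentials $(\lambda/A)^n$, where $\lambda+\lambda^{-1}$ runs over the eigenvalues of $\alpha$ on $V$. Put $w=e^{i\pi F_\alpha}$. An equality $w\lambda=w^{-1}\lambda'$ would give $w^{4N}=1$ or $w^{4N}=\lambda^{-4N}$, and both are excluded.

Insert \eqref{holed} in the identity $\{df_{\beta_n},\beta_n\}=0$. The terms in $w^n$ and in $w^{-n}$ must vanish separately. At $n=0$ this gives $\{dp,\beta\}=\{d\bar p,\beta\}=0$. Hence
\begin{equation}\label{g}
\{dg_\alpha,\beta\}=0,\qquad\text{where }g_\alpha=\frac{4-f_\alpha^2}{2+f_\delta}.
\end{equation}

Now let $\alpha$ be arbitrary, and put $\alpha_n=D_\beta^n\alpha$ and $v=e^{i\pi F_\beta}$. By \eqref{holed} with the roles of the curves exchanged,
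$$f_{\alpha_n}=2\varrho\cos\vartheta_n,\qquad\vartheta_n=\vartheta+n\pi F_\beta,\qquad1-\varrho^2=\frac{2+f_\delta}{4-f_\beta^2},$$
and $0<\varrho<1$ at $\rho$. We claim that infinitely many $\alpha_n$ are not resonant.

The sequence $T_{4N}(f_{\alpha_n}(\rho))$ contains the exponentials of bases $v^{4N}$ and $v^{4N-2}$. Their coefficients have moduli $\varrho^{4N}$ and $4N\varrho^{4N-2}(1-\varrho^2)$, which are non-zero. The sequence $T_4(f_{\alpha_n}(\chi))$ is an exponential polynomial with bases among $1,\eta^{\pm2},\eta^{\pm4}$, where $\eta+\eta^{-1}=f_\beta(\chi)$. If the two sequences agreed for all large $n$, one of $v^{4N}$ and $v^{4N-2}$ would be a power $\pm1$ or $\pm2$ of the other. This is impossible, because $N\ge2$ and $v$ is not a root of unity.

So \eqref{g} holds for two curves $\alpha_n$ and $\alpha_l$ with $n\ne l$. We have
$$g_{\alpha_n}=\frac4{4-f_\beta^2}\Big(1+\frac{\varrho^2}{1-\varrho^2}\sin^2\vartheta_n\Big).$$
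The Jacobian of $(f_\beta,g_{\alpha_n},g_{\alpha_l})$ with respect to $(F_\beta,\varrho,\vartheta)$ is a non-zero multiple of $\sin\vartheta_n\sin\vartheta_l\sin(\vartheta_n-\vartheta_l)$. It does not vanish at a generic point. So $df_\alpha$ is a combination of $df_\beta$, $dg_{\alpha_n}$ and $dg_{\alpha_l}$, and the lemma follows from \eqref{par} and \eqref{g}.
\end{proof}

Fix a non-separating curve $\alpha$, and let $K'$ be the subalgebra killed by $\{df_\alpha,\cdot\}$. It contains $\alpha$ and all curves meeting $\alpha$ once. Since $A^4\ne1$, relation \eqref{kauf} shows that a subalgebra which contains two curves meeting once also contains both of their smoothings.

If $\gamma$ is non-separating and disjoint from $\alpha$, choose $\beta$ meeting each of them once. Then $\gamma$ is a smoothing of $\beta$ and $D_\gamma\beta$, so $\gamma\in K'$. Thus $K'$ contains a Lickorish system. Following Santharoubane \cite{Sa}, we observe that the algebra generated by this system is stable under the corresponding twists and their inverses. So $K'$ contains all non-separating curves.

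The $df_\alpha$ with $\alpha$ non-separating span the cotangent space at a generic point. Indeed, curves generate $K(\Sigma,-1)$, and the trace relation of a four-holed sphere shows that a separating curve is algebraic over non-separating ones. We conclude that $\{\xi,\beta\}=0$ for all $\xi$, all $V$ and all non-separating $\beta$.

The functions $\tr\pi(\beta)^n$ therefore have zero differential at generic points. So the characteristic polynomial of $\pi(\beta)$ is locally constant on the part of $\cM^\circ$ where $F_\beta\ne0,\frac12,1$. This set is semi-algebraic and has finitely many components. Hence a non-zero polynomial in $\beta$ acts by zero. This contradicts faithfulness and completes the proof of Theorem B. \qed

\section{Traces}

We return to Theorem A. An element of degree $h$ acts by a bundle map over the transformation $h$ of $\cM^\circ$, which has no fixed point if $h\ne0$. Following \cite[\S5.2]{Ma}, we define the \emph{geometric trace} to be zero in non-zero degrees, and in degree $0$ we put
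$$\Tr\cO_x=\frac1r\int_\cM\tr\cO_x(\rho)\,d\rho ,$$
where $d\rho$ is the Liouville probability measure.

Consider even integers $p_n\to\infty$ such that $A_n=A\exp(i\pi/Np_n)$ has order $2p_n$. These are the admissible sequences of \cite[\S5]{Ma} with $\zeta=1/N$. They exist for every root of unity: write $A=e^{i\pi b/2N}$ with $b$ prime to $N$, and take $p_n=2s$ with $(bs+1)/N$ an odd integer. Let $V_n(\Sigma)$ be the TQFT vector space of \cite{BHMV} at $A_n$, and let $Z_n(\gamma)$ be the curve operator of a multicurve $\gamma$.

\begin{prop}
For every multicurve $\gamma$,
$$\lim_{n\to\infty}\frac{\tr Z_n(\gamma)}{\dim V_n(\Sigma)}=\Tr\cO_\gamma .$$
\end{prop}

\begin{proof}
Write $\gamma=\prod_e\gamma_e^{n_e}$ in a pants decomposition. By \cite[\S5.1]{Ma}, the limit is the average, over $F\in\Delta$ and $\mu\in\Lambda/2N\Lambda$, of
$$\prod_e(\xi_e+\xi_e^{-1})^{n_e},\qquad\xi_e=-A^{2(\mu_e+1)}e^{-i\pi F_e/N}.$$
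Here we have made the substitution $\mu_e\mapsto-\mu_e-2$. The map $F$ sends $d\rho$ to the uniform measure on $\Delta$, and $A^2=cq$. So $\xi_e$ is $c^{\mu_e+1}$ times the eigenvalue of $X_e$ given by Lemma \ref{spectrum}.

If $\gamma^\#=0$, then $\sum_en_e\mu_e$ is even for all $\mu\in\Lambda$, and $\an\gamma=1$ by \eqref{pants}. The average over $\mu$ is then $\frac1r\tr(c^{n(\gamma)}\gamma(\rho))$, and the result follows from \eqref{O}.

If $\gamma^\#\ne0$, we must show that the limit is zero. For odd $d$ we have $A^{2N}=-1$. Translating $\mu$ by $N\mu'$, where $\sum_en_e\mu'_e$ is odd, changes the sign of the product. For even $d$ we have $c=1$ and $N$ is odd. The average over $\mu$ is $\frac1r\tr\gamma(\rho)$. By \eqref{Hact} this function is odd under some element of $H$, so its integral vanishes.
\end{proof}

For odd $N$ and $k=1/N$, Remark \ref{frob} turns this proposition into an exact identity between a limit of TQFT traces and the trace of a product of commuting operators $\Psi^{1/2N}+\Psi^{-1/2N}$ on $\cL$. In this case it accounts for the resemblance noticed at the end of \cite{Ma}. Two questions remain open.
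\begin{itemize}
\item[-] For any admissible sequence, $N\zeta$ is an integer. We have interpreted the limit trace for $N\zeta=1$. What is its geometric meaning for the other values?
\item[-] We obtained $\cE_k$ from the skein algebra by an obstruction argument. Is there a construction from gauge theory, as there is for $\cL$?
\end{itemize}

\end{document}
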